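\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Level and pseudo-Gorenstein binomial edge ideals via $h$-vectors]
{Level and pseudo-Gorenstein binomial edge ideals via comparison of $h$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
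We give a short proof of the classification, due to Rinaldo and Sarkar, of
level binomial edge ideals of regularity $2$ and pseudo-Gorenstein binomial
edge ideals of regularity $3$. It rests on comparing a graph with a chain of
three cliques. We also reprove their classification of level bipartite graphs
and complete their list of pseudo-Gorenstein ones.
\end{abstract}
\maketitle

\section{Introduction}

To a simple graph $G$ on $[n]$, Herzog et al.\ \cite{HHHKR} and Ohtani
\cite{Oh} attached the binomial edge ideal $J_G$ in a polynomial ring $S$ in
$2n$ variables. For connected $G$, the ring $S/J_G$ is Gorenstein only when $G$
is a path \cite{GM}. Two weaker conditions on a Cohen-Macaulay graded ring
allow more examples. The ring is \emph{level} \cite{St1} if its canonical
module is generated in one degree, and \emph{pseudo-Gorenstein} \cite{EHHS} if
the lowest non-zero component of that module has dimension one.

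The main result of Rinaldo and Sarkar \cite{RS} lists the connected graphs for
which $S/J_G$ is level of regularity $2$ or pseudo-Gorenstein of regularity
$3$. In regularity $2$ they start from the classification of Saeedi Madani and
Kiani \cite{SK}. In regularity $3$ they observe that $G$ is $P_5$-free by
\cite{MM}, and use a domination theorem of Camby and Schaudt \cite{CS} and the
theory of accessible graphs to prove \cite[Conjecture 1.1]{BMS2} for $P_5$-free
graphs. They conclude with a long exact sequence of Tor, the classification in
regularity $2$, and the extremal Betti numbers computed in \cite{MR}. The
conjecture has recently been proved for all graphs \cite{BMS3}.

Our proof needs none of these results. If $G\subseteq G'$ are connected
Cohen-Macaulay graphs on the same vertices, then $S/J_{G'}$ is a quotient of
$S/J_G$ of the same dimension, so its $h$-vector is componentwise at most that
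of $S/J_G$. This is Stanley's monotonicity argument \cite{St2}. The new step is
the choice of $G'$. A graph with two cut vertices lies in a chain of three
cliques, whose $h$-polynomial is $(1+at)(1+bt)(1+ct)$ with $a+b+c=n-1$. Hence
\[
h_3(G)\ \geq\ abc\ \geq\ n-3 .
\]
In both classifications $h_3(G)\leq 1$. So, unless $G$ is the path $P_4$, it
has only one cut vertex. It is then a cone, and induction finishes the proof.

Section \ref{sec:tools} contains this comparison, together with short proofs of
the known facts on cones and cut vertices that we need. Apart from textbook
commutative algebra, we quote only the primary decomposition of $J_G$, the
formula for gluing two graphs at a simplicial vertex, and Hartshorne's
connectedness theorem. The two classifications follow in Sections
\ref{sec:reg2} and \ref{sec:reg3}, and this completes the proof of the main
result.

Section \ref{sec:bip} treats the remaining classifications of \cite{RS}, those
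of bipartite graphs. We extend the Artinian reduction used in
\cite[Theorem 5.7]{RS} for the graphs $F_m$ to all indecomposable
Cohen-Macaulay bipartite graphs. This replaces the formulas quoted there from
\cite{JK} and \cite{MR}.

Two of our lists are longer than those of \cite{RS}, which we cite in its arXiv
version of August 2022. The path $P_4$ has to be added in
\cite[Theorem 4.6]{RS}, and an infinite family has to be added in
\cite[Theorem 5.11]{RS}; see Remark \ref{rem:missing}.

\section{Gluing, cones and chains of cliques}\label{sec:tools}

We begin with notation. Let $\K$ be any field,
$S=\K[x_1,\dots,x_n,y_1,\dots,y_n]$, and
\[
J_G=(x_iy_j-x_jy_i:\{i,j\}\in E(G)),\qquad R_G=S/J_G .
\]
We call $G$ Cohen-Macaulay, level or pseudo-Gorenstein when $R_G$ is. Extending
the field changes no Betti number, so we assume that $\K$ is infinite. We write
$K_n$ and $P_n$ for the complete graph and the path on $n$ vertices, and
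$\cone(H)$ for the graph obtained from $H$ by adding one vertex adjacent to all
the others.

Write the Hilbert series of $R_G$ as $h_G(t)/(1-t)^{\dim R_G}$, where
$h_G(t)=\sum_i h_i(G)t^i$. Suppose that $G$ is Cohen-Macaulay, and let
$\overline{R}_G$ be an \emph{Artinian reduction} of $R_G$, that is, its
quotient by a linear system of parameters. The following facts are standard
(see \cite{BH,EHHS,St1}). The polynomial $h_G$ is the Hilbert series of
$\overline{R}_G$, and $\reg R_G=\deg h_G$. The graph $G$ is pseudo-Gorenstein
if and only if $h_G$ is monic. It is level if and only if the socle of
$\overline{R}_G$ lies in one degree, or equivalently, the last module in the
minimal free resolution of $R_G$ is generated in one degree.

For $T\subseteq[n]$, let $c(T)$ be the number of components of $G\setminus T$.
Let $\p_T$ be generated by the $x_i,y_i$ with $i\in T$ and the $x_iy_j-x_jy_i$
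with $i,j$ in the same component of $G\setminus T$. Call $T$ a \emph{cut set}
if each of its vertices has neighbors in at least two components of
$G\setminus T$; thus $v$ is a cut vertex when $\{v\}$ is a cut set. By
\cite[Section 3]{HHHKR}, the ideals $\p_T$ are prime,
\begin{equation}\label{eq:primes}
J_G=\bigcap_{T\subseteq[n]}\p_T,\qquad \dim S/\p_T=n-|T|+c(T),
\end{equation}
and $\p_T$ is a minimal prime of $J_G$ exactly when $T$ is a cut set. If $G$ is
connected, then $\p_\emptyset=J_{K_n}$ is a minimal prime. So
$\dim R_G\geq n+1$, with equality if $G$ is Cohen-Macaulay. The determinantal
ring $R_{K_n}$ is Cohen-Macaulay with $h_{K_n}=1+(n-1)t$, and hence level.
Finally, $R_{A\sqcup B}=R_A\otimes_\K R_B$ is Cohen-Macaulay if and only if
both factors are.

Suppose that $G$ is obtained by \emph{gluing} connected graphs $G_1$ and $G_2$
at a single vertex whose neighborhood is a clique in each of them. Then $G$ is
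Cohen-Macaulay if and only if $G_1$ and $G_2$ are \cite[Theorem 2.7]{RR}, and
the Betti polynomial $\sum\beta_{ij}s^it^j$ of $R_G$ is the product of those of
$R_{G_1}$ and $R_{G_2}$ \cite[Proposition 3]{HR}. In the Cohen-Macaulay case,
setting $s=-1$ gives $h_G=h_{G_1}h_{G_2}$. Comparing the top coefficients in
$s$ shows that $G$ is level, or pseudo-Gorenstein, exactly when both $G_1$ and
$G_2$ are.

In particular, let $K(a_1,\dots,a_r)$ be the \emph{chain of cliques} obtained
by gluing $K_{a_1+1},\dots,K_{a_r+1}$ in a row at distinct vertices, where all
$a_i\geq1$ (see also \cite{EHH}). It is level, and
\begin{equation}\label{eq:chain}
h_{K(a_1,\dots,a_r)}=(1+a_1t)\cdots(1+a_rt).
\end{equation}
For instance, $h_{P_n}=(1+t)^{n-1}$.

\begin{lemma}\label{lem:compare}
Let $G\subseteq G'$ be connected Cohen-Macaulay graphs on $[n]$. There is a
graded surjection of Artinian reductions $\overline{R}_G\to\overline{R}_{G'}$
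which is bijective in degree $1$. In particular, $h_i(G)\geq h_i(G')$ for all
$i$.
\end{lemma}
\begin{proof}
The ring $R_{G'}$ is a quotient of $R_G$ by quadrics, and both have dimension
$n+1$. So a linear system of parameters of $R_G$ is also one of $R_{G'}$.
\end{proof}

The equivalence in the next lemma is due to \cite[Theorem 3.8]{RR} and
\cite[Theorem 4.8]{BMS2}, and Hilbert series of cones and joins are computed in
\cite{KS}. The exact sequence in the proof is a case of
\cite[Lemma 4.8]{Oh}.

\begin{lemma}\label{lem:cone}
Let $A$ and $B$ be connected graphs, and let $G=\cone(A\sqcup B)$ have $n$
vertices. Then $G$ is Cohen-Macaulay if and only if $A$ and $B$ are, and in
that case
\begin{equation}\label{eq:cone}
h_G=h_Ah_B+2t+(n-2)t^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $v$ be the added vertex. If $v\notin T$, then $\p_T\supseteq J_{K_n}$. So
\eqref{eq:primes} gives $J_G=((x_v,y_v)+J_{A\sqcup B})\cap J_{K_n}$, and we
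have an exact sequence of $S$-modules
\[
0\longrightarrow R_G\longrightarrow R_{A\sqcup B}\oplus R_{K_n}
\longrightarrow R_{K_{n-1}}\longrightarrow 0 .
\]
Here $R_{K_n}$ has depth $n+1$ and $R_{K_{n-1}}$ has depth $n$. The map
$R_{A\sqcup B}\to R_{K_{n-1}}$ factors through
$R_{K_{|A|}}\otimes_\K R_{K_{|B|}}$, which has depth $n+1$. It therefore
induces zero on the local cohomology $H^i_\m$ for $i\leq n$, where $\m$ is the
graded maximal ideal of $S$. Hence
$H^i_\m(R_G)\cong H^i_\m(R_{A\sqcup B})$ for $i\leq n$. These two rings also
have the same dimension, because $\dim R_{A\sqcup B}\geq n+1$. If either is
Cohen-Macaulay, this dimension is $n+1$, and so the other is Cohen-Macaulay
too. In that case the sequence gives
\[
h_G=h_Ah_B+\bigl(1+(n-1)t\bigr)-(1-t)\bigl(1+(n-2)t\bigr),
\]
which is \eqref{eq:cone}.
\end{proof}

The following fact is contained in \cite[Theorem 3.5 and Lemma 4.1]{BMS2}; see
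also \cite[Proposition 3.10]{BN}. We deduce it directly from Hartshorne's
theorem \cite{Ha} that a Noetherian local ring of depth at least $2$ has
connected punctured spectrum.

\begin{lemma}\label{lem:cut}
In a connected Cohen-Macaulay graph, every non-empty cut set contains a cut
vertex.
\end{lemma}
\begin{proof}
Let $T$ be minimal among the non-empty cut sets. The ideal
$\q=\p_\emptyset+\p_T$ is generated by the variables indexed by $T$ and all
$2$-minors in the other variables. It is prime and $\dim S/\q=n+1-|T|$, so
$(R_G)_\q$ is Cohen-Macaulay of dimension $|T|$. Since $\p_U\subseteq\q$
implies $U\subseteq T$, the only minimal primes of this local ring are
$\p_\emptyset$ and $\p_T$. Their sum is the maximal ideal, so the punctured
spectrum is disconnected. Hence $|T|=1$.
\end{proof}

We now come to the step on which both classifications rest.

\begin{proposition}\label{prop:key}
Let $G$ be a connected Cohen-Macaulay graph on $[n]$.
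\begin{enumerate}
\item If $G$ has at least two cut vertices, then $h_3(G)\geq n-3$.
\item If $h_3(G)\leq1$, then $G$ is complete, or $G=P_4$, or
$G=\cone(A\sqcup B)$ with $A$ and $B$ connected and Cohen-Macaulay.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $u\neq v$ be cut vertices. Let $X$ be the vertex set of a component of
$G\setminus u$ not containing $v$, and $Y$ that of a component of
$G\setminus v$ not containing $u$. The set $X\cup\{u\}$ is connected and avoids
$v$, so it is disjoint from $Y$. Every edge of $G$ lies in one of the sets
\[
X\cup\{u\},\qquad [n]\setminus(X\cup Y),\qquad Y\cup\{v\}.
\]
Turning these sets into cliques gives $G\subseteq K(a,b,c)$, where $a,b,c\geq1$
and $a+b+c=n-1$. By Lemma \ref{lem:compare} and \eqref{eq:chain},
\[
h_3(G)\geq abc\geq a+b+c-2=n-3 .
\]

(2) If $G$ has at least two cut vertices, then $a=b=c=1$ above. So $G$ is a
connected spanning subgraph of $P_4$, that is, $G=P_4$.

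Suppose that $G$ has at most one cut vertex and is not complete. For any two
non-adjacent vertices, a minimal set of other vertices separating them is a
non-empty cut set. By Lemma \ref{lem:cut} there is a cut vertex different from
both. Thus $G$ has exactly one cut vertex $v$, and $v$ belongs to no
non-adjacent pair. Since $\dim S/\p_{\{v\}}=n+1$, the graph $G\setminus v$ has
exactly two components by \eqref{eq:primes}. They are Cohen-Macaulay by Lemma
\ref{lem:cone}.
\end{proof}

\begin{corollary}\label{cor:small}
Let $G$ be connected and Cohen-Macaulay. If $\deg h_G\leq1$, then $G$ is
complete. If $h_G$ is monic of degree $r\leq2$, then $G=P_{r+1}$.
\end{corollary}
\begin{proof}
Both claims are clear for complete graphs. Any other $G$ with $\deg h_G\leq2$
is a cone as in Proposition \ref{prop:key}, so $h_2(G)\geq n-2\geq1$ by
\eqref{eq:cone}. If $h_2(G)=1$, then $n=3$ and $G=P_3$.
\end{proof}

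\section{Level graphs of regularity $2$}\label{sec:reg2}

The graphs in question are those of \cite[Construction 3.2]{RS}.

\begin{cons}\label{cons:H}
For $r,s\geq1$, put $H_1=\cone(K_r\sqcup K_s)$ and
$H_{i+1}=\cone(K_1\sqcup H_i)$ for $i\geq1$.
\end{cons}

\begin{theorem}[{\cite[Theorem 3.5 and Corollary 3.6]{RS}}]\label{thm:reg2}
For a connected graph $G$, the following are equivalent:
\begin{enumerate}
\item $R_G$ is level of regularity $2$;
\item $R_G$ is Cohen-Macaulay of regularity $2$;
\item $G$ is one of the graphs $H_i$ of Construction \ref{cons:H}.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$ holds by definition.

$(2)\Rightarrow(3)$ We use induction on $n$. Since $\deg h_G=2$, Proposition
\ref{prop:key} gives $G=\cone(A\sqcup B)$ with $A,B$ connected and
Cohen-Macaulay. By \eqref{eq:cone}, $\deg h_A+\deg h_B\leq2$. If both degrees
are at most $1$, then $A$ and $B$ are complete by Corollary \ref{cor:small},
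and $G=H_1$. Otherwise we may assume that $\deg h_A=0$ and $\deg h_B=2$. Then
$A=K_1$, and $B=H_i$ by induction, so $G=H_{i+1}$.

$(3)\Rightarrow(1)$ By Lemma \ref{lem:cone} and induction on $i$, the graph $G$
is Cohen-Macaulay and $\deg h_G=2$. Being of the form $\cone(A\sqcup B)$, it
lies in the chain $G'=K(|A|,|B|)$, and the socle of $\overline{R}_{G'}$ lies in
degree $2$. The surjection of Lemma \ref{lem:compare} maps socle into socle and
is injective in degree $1$. So $\overline{R}_G$ has no socle in degree $1$, and
$G$ is level.
\end{proof}

\section{Pseudo-Gorenstein graphs of regularity $3$}\label{sec:reg3}

Here we need the graphs of \cite[Construction 4.4]{RS}.

\begin{cons}\label{cons:G}
Put $G_1^1=\cone(P_1\sqcup P_4)$, $G_1^2=\cone(P_2\sqcup P_3)$, and
$G_{i+1}^j=\cone(K_1\sqcup G_i^j)$ for $i\geq1$ and $j=1,2$.
\end{cons}

\begin{example}\label{ex:G}
By \eqref{eq:cone}, both $G_1^1$ and $G_1^2$ have $h$-polynomial
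\[
(1+t)^3+2t+4t^2=1+5t+7t^2+t^3 .
\]
The path $P_4$ also has a monic cubic $h$-polynomial, although it is not a
cone.
\end{example}

\begin{theorem}[{cf.\ \cite[Theorem 4.6]{RS}}]\label{thm:reg3}
For a connected graph $G$, the following are equivalent:
\begin{enumerate}
\item $R_G$ is pseudo-Gorenstein of regularity $3$;
\item $G$ is $P_4$ or one of the graphs $G_i^j$ of Construction \ref{cons:G}.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (1) says that $G$ is Cohen-Macaulay and $h_G$ is a monic cubic. In
\eqref{eq:cone}, $h_G$ is a monic cubic if and only if $h_Ah_B$ is.

$(2)\Rightarrow(1)$ This follows from Example \ref{ex:G} and Lemma
\ref{lem:cone}, by induction on $i$.

$(1)\Rightarrow(2)$ We use induction on $n$. Let $G\neq P_4$. Since $h_3(G)=1$,
Proposition \ref{prop:key} gives $G=\cone(A\sqcup B)$ with $A,B$ connected and
Cohen-Macaulay. As $h_Ah_B$ is a monic cubic, $h_A$ and $h_B$ are monic, and we
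may assume that their degrees are $(1,2)$ or $(0,3)$. In the first case
Corollary \ref{cor:small} gives $A=P_2$ and $B=P_3$, so $G=G_1^2$. In the
second case $A=K_1$, and by induction $B$ is $P_4$ or some $G_i^j$. So $G$ is
$G_1^1$ or $G_{i+1}^j$.
\end{proof}

\section{Bipartite graphs}\label{sec:bip}

In this section all graphs are connected and have at least two vertices. Let
$F_m$ be the bipartite graph on $[2m]$ in which an even vertex $i$ and an odd
vertex $j$ are adjacent when $i\leq j+1$. Thus $F_1=K_2$, and $F_2=P_4$ is
glued from three copies of $K_2$. For $d\geq1$ and $m_1,\dots,m_d\geq3$, put
$s_1=0$ and $s_{k+1}=s_k+2m_k-3$. Let $F(m_1,\dots,m_d)$ be the union of the
translates $s_k+F_{m_k}$, a graph on $n=s_d+2m_d$ vertices. This is the graph
$F_{m_1}\circ\dots\circ F_{m_d}$ of \cite{BMS1}. The translates are induced
subgraphs. There are $d+1$ cut vertices, namely $2$ and the vertices
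$s_k+2m_k-1$, and each separates the smaller vertices from the larger ones.

Like \cite{RS}, we start from the classification of Cohen-Macaulay bipartite
graphs.

\begin{theorem}[{\cite[Theorem 6.1]{BMS1}}]\label{thm:BMS}
A connected bipartite graph is Cohen-Macaulay if and only if it is obtained by
successively gluing, at leaves, copies of $K_2$ and graphs $F(m_1,\dots,m_d)$.
\end{theorem}

The graph $K_2$ is Gorenstein. By the gluing facts of Section \ref{sec:tools},
it remains to decide when $G=F(m_1,\dots,m_d)$ is level or pseudo-Gorenstein.

Cover $[n-1]$ by the \emph{windows} $W_k=s_k+[2m_k-1]$, and say that $s_k+p$
has \emph{position} $p$ in $W_k$. The last two elements of $W_k$ are the first
two of $W_{k+1}$, and there are no other overlaps. A \emph{triple} of $W_k$ is
a set of three elements whose smallest and largest positions are odd. Put
\[
\Gamma=\{\sigma\subseteq[n-1]:\ \sigma\cap W_k
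\text{ lies in a triple of $W_k$ for every $k$}\}.
\]
Initial ideals refer to the lexicographic order with
$x_1>\dots>x_n>y_1>\dots>y_n$. For $d=1$, the following computation is the one
in \cite[Corollary 5.6 and Theorem 5.7]{RS}.

\begin{lemma}\label{lem:Gamma}
For $G=F(m_1,\dots,m_d)$, the ring $S/\ini(J_G)$ is Cohen-Macaulay. It has an
Artinian reduction $\K[z_1,\dots,z_{n-1}]/I$, where $I$ is a monomial ideal and
the monomials outside $I$ are the $\prod_{i\in\sigma}z_i$ with
$\sigma\in\Gamma$. In particular, $h_G=\sum_{\sigma\in\Gamma}t^{|\sigma|}$.
\end{lemma}
\begin{proof}
By \cite[Theorem 2.1]{HHHKR}, $\ini(J_G)$ has one generator
\[
x_iy_j\prod_{l>j}x_l\prod_{l<i}y_l
\]
for each induced path from $i$ to $j>i$ whose interior vertices $l$ all lie
outside $[i,j]$. Passing to a squarefree initial ideal preserves depth
\cite[Corollary 2.7]{CV}, so $S/\ini(J_G)$ is Cohen-Macaulay. We factor out
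$n+1$ linear forms by substituting $x_l\mapsto z_l$ and $y_l\mapsto z_{l-1}$,
where $z_0=z_n=0$.

A path as above cannot have vertices on both sides of a cut vertex $c$, since
then $i<c<j$. So it lies in one translate, and it suffices to list these paths
in $F_m$. Given two disjoint edges of $F_m$, the smaller even endpoint is
adjacent to both odd endpoints. So an induced path has at most three edges, and
the adjacency rule leaves the following cases.
\[
\begin{array}{l|l|l|l}
\text{path}&\text{conditions}&\text{monomial}&\text{parities of indices}\\ \hline
(i,i+1)&1\leq i<2m&z_i^2&\\
(i,j)&i\text{ even},\ j>i+1&z_iz_{j-1}&\text{even, even}\\
(i,l,j)&i\text{ even},\ l>j&z_iz_{j-1}z_l&\text{even, odd, odd}\\
(i,l,j)&i\text{ odd},\ l<i&z_{l-1}z_iz_{j-1}&\text{odd, odd, even}\\
(i,l,l',j)&i\text{ odd},\ l<i,\ i+1<j<l'&z_{l-1}z_iz_{j-1}z_{l'}&\text{odd, odd, odd, odd}
\end{array}
\]
In the last four rows the indices increase, and every increasing sequence in
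$[2m-1]$ with the stated parities occurs. The subsets of $[2m-1]$ containing no
such sequence are exactly the subsets of triples. By the first row the quotient
is Artinian, so the linear forms are a system of parameters.
\end{proof}

To exclude levelness we use the product of the variables $x_v$ over the cut
vertices. Such monomials appear in the study of the $\mathrm v$-number
\cite{ASS,JS}, and bounds of the following kind for level algebras are proved
in \cite{KoS}.

\begin{proposition}\label{prop:level}
If $G$ is a level graph with $k$ cut vertices, then $\reg R_G\leq k+1$.
\end{proposition}
\begin{proof}
Let $r=\reg R_G$, and let $f$ be the product just described. Then
$f\notin\p_\emptyset$, while $f$ lies in every other minimal prime of $J_G$ by
Lemma \ref{lem:cut}. So $f\p_\emptyset\subseteq J_G$. The canonical module
$\omega$ of $R_G$ is faithful and generated in degree $n+1-r$. Hence $fw\neq0$
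for some $w\in\omega$ of that degree. Now $fw$ lies in
$(0:_\omega\p_\emptyset)=\operatorname{Hom}_{R_G}(R_{K_n},\omega)$. This is the
canonical module of $R_{K_n}$, which begins in degree $n$. Therefore
$k+n+1-r\geq n$.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.10]{RS}}]\label{thm:biplevel}
For a connected bipartite graph $G$, the following are equivalent:
\begin{enumerate}
\item $R_G$ is level;
\item $G$ is obtained by gluing graphs $F_m$, $m\geq1$, at leaves.
\end{enumerate}
\end{theorem}
\begin{proof}
We must show that $G=F(m_1,\dots,m_d)$ is level exactly when $d=1$. If $d=1$,
the maximal members of $\Gamma$ are the triples, so the Artinian ring of Lemma
\ref{lem:Gamma} has its socle in degree $3$. Thus $S/\ini(J_G)$ is level. So is
$R_G$, which has the same projective dimension and no larger Betti numbers.

If $d\geq2$, take positions $1,2,3$ of $W_1$, positions $3,4,5$ of $W_d$, and
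position $3$ of every other window. This is a member of $\Gamma$, so
$\reg R_G\geq d+4$. As there are $d+1$ cut vertices, $G$ is not level by
Proposition \ref{prop:level}.
\end{proof}

\begin{theorem}\label{thm:bippseudo}
For a connected bipartite graph $G$, the following are equivalent:
\begin{enumerate}
\item $R_G$ is pseudo-Gorenstein;
\item $G$ is obtained by gluing, at leaves, copies of $K_2$ and graphs
$F(m_1,\dots,m_d)$ such that $d\geq2$, $m_1=m_d=3$, all $m_k\in\{3,4\}$, and
every maximal run of $3$'s in $(m_2,\dots,m_{d-1})$ has even length.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:Gamma}, $F(m_1,\dots,m_d)$ is pseudo-Gorenstein if and only
if $\Gamma$ has only one member of maximum size. This fails for $d=1$, so let
$d\geq2$. Call $W_k$ \emph{short} if $1<k<d$ and $m_k=3$, and \emph{long}
otherwise. Each long window has a \emph{private} triple, meaning one that meets
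no other window. It has only one precisely when $m_k=3$ for $k\in\{1,d\}$, and
when $m_k=4$ for the other $k$.

Consider a maximal run $U_1,\dots,U_\ell$ of consecutive short windows, and let
$Z$ be the set of their elements lying in no long window. Each element of $Z$
lies in two of the $U_j$, except for the $\ell$ elements in position $3$. So
for $\sigma\in\Gamma$ and $\tau=\sigma\cap Z$ we have
\[
2|\tau|\leq\ell+\sum_{j=1}^{\ell}|\tau\cap U_j|\leq4\ell .
\]
If $|\tau|=2\ell$, then each $\tau\cap U_j$ is a triple containing position
$3$, so its positions are $123$, $135$ or $345$. Positions $1,2$ of $U_1$ are
not in $Z$, and positions $4,5$ of $U_j$ are positions $1,2$ of $U_{j+1}$. This
forces the pattern
\[
345,\ 123,\ 345,\ 123,\ \dots
\]
Positions $4,5$ of $U_\ell$ are not in $Z$, so this pattern is possible exactly
when $\ell$ is even. For odd $\ell$ the maximum of $|\tau|$ is $2\ell-1$,
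attained by the pattern $3,\,345,\,123,\dots,345,\,123$.

The long windows and the sets $Z$ cover $[n-1]$, and a member of $\Gamma$ has
at most three elements in each long window. Hence these patterns, together with
a private triple in each long window, form a member $\sigma_0$ of $\Gamma$ of
maximum size.

Suppose that some run has odd length, and let $W_k$ be the long window just
before it. In $\sigma_0$, replace the private triple of $W_k$ by the positions
$3,2m_k-2,2m_k-1$. The pattern in the first window of the run changes from $3$
to $123$, so we obtain a second member of maximum size.

Suppose that all runs have even length, and let $\sigma$ have maximum size.
Then $\sigma$ has the forced pattern on each $Z$, a triple in each long window,
and no element common to two long windows. The patterns already put three
elements in every short window, so these triples are private. Thus $\sigma$ is
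unique exactly when every long window has only one private triple, which gives
(2).
\end{proof}

\begin{remark}\label{rem:missing}
The list in \cite[Theorem 5.11]{RS} consists of the cases without short
windows. The first missing graph is $F(3,3,3,3)$. It has $15$ vertices, beyond
the range of the computations in \cite{RS}. Its unique largest member of
$\Gamma$ is $\{1,2,3,6,7,8,9,12,13,14\}$, so it is pseudo-Gorenstein of
regularity $10$. The formula of \cite[Theorem 4.7]{JK} gives $8$ for this
graph, and so it also needs adjusting when short windows are adjacent. As an
independent check, deleting the vertices $5$ and $11$ leaves
$P_4\sqcup P_5\sqcup P_4$, of regularity $10$, and passing to an induced
subgraph cannot increase the regularity \cite[Corollary 2.2]{MM}.
\end{remark}

\end{document}
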